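\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\El}{\overline{E}_\lambda}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\pab}{\mathrm{pab}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bT}{\mathbf{T}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\rec}{rec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title[Potentially abelian quotients and Hecke characters]{On potentially abelian quotients of compatible systems and algebraic Hecke characters}
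\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the algebraic monodromy groups $\bG_\lambda$ of a semisimple $E$-rational compatible system. B\"ockle and Hui showed that their maximal abelian and potentially abelian quotients carry faithful compatible systems and have common models over $E$. We give a short proof of this theorem from class field theory and the Serre--Waldschmidt theorem on $\ell$-adic characters. First, we identify the character group of $\bG_\lambda$ with a group of Hecke characters defined by the Frobenius polynomials alone. Then a transfer formula going back to Langlands and Tate exhibits the $E$-model inside a product of the $\lambda$-adic groups. The proof uses no motives and no earlier $\lambda$-independence results.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Compatible systems and their monodromy groups}
All number fields are taken inside $\Qbar\subset\C$, and $\Gal_F$ stands for $\Gal(\Qbar/F)$. Fix number fields $K$ and $E$ and a nonempty set $\Pi_E$ of finite places of $E$. The rational prime below $\lambda\in\Pi_E$ is always called $\ell$. Continuous representations
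\begin{equation}\label{cs}
\{\rho_\lambda:\Gal_K\to\GL_n(\El)\}_{\lambda\in\Pi_E}
\end{equation}
form an \emph{$E$-rational compatible system} if there are a finite set $S$ of places of $K$ and monic polynomials $P_v\in E[T]$ such that, for every $\lambda$ and every finite place $v\notin S$ prime to $\ell$,
\begin{enumerate}[(a)]
\item $\rho_\lambda$ is unramified at $v$, and
\item $\rho_\lambda(\Frob_v)$ has characteristic polynomial $P_v$.
\end{enumerate}
The system is \emph{strongly $E$-rational} if each $\rho_\lambda$ can be conjugated into $\GL_n(E_\lambda)$. It is \emph{semisimple}, \emph{abelian} or \emph{potentially abelian} if each of its members is.

From now on \eqref{cs} is semisimple. The Zariski closure of $\rho_\lambda(\Gal_K)$ is then reductive, though possibly disconnected. It has a unique $E_\lambda$-form $\bG_\lambda$ in which all $\rho_\lambda(g)$ are rational points (subsection \ref{s:mon}). This form is the \emph{algebraic monodromy group defined over $E_\lambda$} of \cite[\S3.1]{BH26}.

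\subsection{The $\lambda$-independence theorem}
Serre's conjectures on motives \cite{Se94} suggest that the groups $\bG_\lambda$ should come from one group over $E$. Their component groups and ranks do not depend on $\lambda$ by Serre \cite{Se81}, and neither do their semisimple ranks by Hui \cite{Hu13}. B\"ockle and Hui settled the question for the quotients
\begin{itemize}
\item $\bG_\lambda^{\pab}:=\bG_\lambda/[\bG_\lambda^\circ,\bG_\lambda^\circ]$,
\item $\bG_\lambda^{\ab}:=\bG_\lambda/[\bG_\lambda,\bG_\lambda]$.
\end{itemize}
Write $\rho_\lambda^{\pab}$ and $\rho_\lambda^{\ab}$ for the maps from $\Gal_K$ to the $E_\lambda$-points of these quotients. The purpose of this article is to give a simpler proof of their result.

\begin{thm}[{\cite[Theorem 1.1]{BH26}}]\label{main}
For every semisimple $E$-rational compatible system \eqref{cs}, the following statements are true.
\begin{enumerate}[(i)]
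\item For some $k$ there are faithful $E_\lambda$-representations $f_\lambda:\bG_\lambda^{\pab}\to\GL_{k,E_\lambda}$ such that $\{f_\lambda\circ\rho_\lambda^{\pab}\}_{\Pi_E}$ is a semisimple, potentially abelian, strongly $E$-rational compatible system.
\item For some $m$ there are faithful $E_\lambda$-representations $r_\lambda:\bG_\lambda^{\ab}\to\GL_{m,E_\lambda}$ such that $\{r_\lambda\circ\rho_\lambda^{\ab}\}_{\Pi_E}$ is a semisimple, abelian, strongly $E$-rational compatible system.
\item There are reductive $E$-groups $\bG^{\pab}$ and $\bG^{\ab}$ with $\bG^{\pab}\times E_\lambda\simeq\bG_\lambda^{\pab}$ and $\bG^{\ab}\times E_\lambda\simeq\bG_\lambda^{\ab}$ for every $\lambda\in\Pi_E$.
\end{enumerate}
\end{thm}

In \cite{BH26}, part (ii) is combined with a separate theorem on descent of coefficients to extend the residual irreducibility theorem of \cite{PSW18}. Those two further results are neither used nor reproved here.

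\subsection{The method and earlier work}
The original proof \cite[\S\S4--6]{BH26} starts from a faithful representation of $\bG_{\lambda_0}^{\pab}$ at one place. It is potentially locally algebraic by the theory of weak abelian direct summands \cite{BH25}. It therefore comes from a CM motive, by Deligne's theorems on absolute Hodge cycles and the Taniyama group \cite{DMOS82}. A $\lambda$-independence result from \cite{HL25} shows that the other realizations of this motive factor through the groups $\bG_\lambda$. Their faithfulness is proved by repeating the construction at a second place and comparing the two systems by means of Serre groups.

We treat all places at once. A character factors through $\bG_\lambda$ exactly when its Frobenius values are monomials of bounded degree in the roots of $P_v$ (Lemma \ref{criterion}). This condition does not mention $\lambda$. It singles out one group of Hecke characters, which turns out to be the character group of every $\bG_\lambda$. Part (ii) and the model $\bG^{\ab}$ follow by duality, and part (i) by inducing from the identity component. The model $\bG^{\pab}$ needs one further computation, with the transfer map of the Weil group. The only arithmetic inputs are Chebotarev's theorem, class field theory and the classical Theorem \ref{SW}. All three also underlie the original proof.

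Several ideas are borrowed. Comparing monodromy groups through abelian compatible systems goes back to \cite{Hu13}. Lemma \ref{criterion} is close to the factorization statement in \cite[Proposition 2.9]{BH25}, which is proved there by an analysis of weights. Our proof instead evaluates a polynomial identity at the unit element, in the spirit of Serre's argument for component groups (\cite{Se81}, \cite[Proposition 6.14]{LP92}). The local algebraicity in Proposition \ref{chars} is a case of \cite[Theorem 1.1]{BH25}. We reprove it with the same strategy, which is to treat a power of the character first and then recover the rationality of the character itself. Finally, the cocycle in Lemma \ref{cocycle} is a version of Tate's half-transfer and of the cocycle from which Langlands built the Taniyama group \cite[\S5]{La79}; see the introduction of \cite{Bl16} for both. That such cocycles define group extensions is explained by Milne and Shih in \cite[III, Proposition 2.7]{DMOS82}. We apply the formula directly to the monodromy torus and prove everything that we need about it.

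\subsection{Organization of the article}
Section 2 recalls monodromy groups and Hecke characters. Section 3 determines the component group and the characters of $\bG_\lambda$. Section 4 proves parts (i) and (ii) of Theorem \ref{main}, and section 5 proves part (iii).

\section{Basic definitions and classical results}

\subsection{Monodromy groups over $E_\lambda$}\label{s:mon}
We use Galois descent in the following form.
\begin{enumerate}
\item[(D)] An $\El$-morphism $u$ between algebraic groups over $E_\lambda$ is defined over $E_\lambda$ if $u(\delta x)=\delta u(x)$ for all $\delta\in\Gal(\El/E_\lambda)$ and all $x$ in a Zariski dense set. In particular, this is so if $u$ maps a dense set of $E_\lambda$-points to $E_\lambda$-points.
\end{enumerate}
Indeed, the morphisms $u$ and $\delta^{-1}u\delta$ then agree on a dense set.

The uniqueness of the form $\bG_\lambda$ follows from (D). For its existence, let $B$ and $\overline B$ be the spans of $\rho_\lambda(\Gal_K)$ in $M_n(\El)$ over $E_\lambda$ and $\El$. The algebra $\overline B$ is semisimple, so the pairing $\mathrm{tr}(xy)$ is nondegenerate on it. By Chebotarev's theorem, the pairing is $E_\lambda$-valued on $B$. Choose a basis of $\overline B$ inside $\rho_\lambda(\Gal_K)$. The coordinates of any element of $B$ solve a nonsingular linear system over $E_\lambda$, so $B\otimes_{E_\lambda}\El=\overline B$. Then $\bG_\lambda$ is the Zariski closure of $\rho_\lambda(\Gal_K)$ in the $E_\lambda$-group of units of $B$.

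\subsection{Algebraic Hecke characters}\label{s:hecke}
Let $\A_f$ be the ring of finite ad\`eles of $\Q$, and put
$$R:=\A_f\otimes_\Q\Qbar,$$
with $\Gal_\Q$ acting on the second factor. Let $I$ be the set of all $E$-embeddings $\iota:\Qbar\to\El$, for all $\lambda\in\Pi_E$. When $\iota$ and $\lambda$ occur together, $\lambda$ is the place belonging to $\iota$. We extend $\iota$ to $R\to\El$ through the projection $\A_f\to\Q_\ell$.

The following facts are standard; see \cite[Chap.~II, III]{Se98} and \cite[Chap.~0]{Sc88}. An \emph{algebraic Hecke character} of a number field $F$ is a homomorphism $\chi:\A_F^\times\to\Qbar^\times$ with open kernel such that
$$\chi(x)=\prod_{\tau:F\to\Qbar}\tau(x)^{p_\chi(\tau)}\qquad(x\in F^\times)$$
for some integers $p_\chi(\tau)$. Its values lie in a number field, and $\Gal_\Q$ acts on such characters through their values. For almost all $v$, the character $\chi$ kills the local units at $v$, and we write $\chi(v)$ for its value on a uniformizer. Since $\chi$ kills a subgroup of finite index in the global units, Dirichlet's unit theorem gives
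\begin{equation}\label{purity}
p_\chi(\tau)+p_\chi(c\tau)=2\cdot(\text{mean value of }p_\chi)\qquad\text{for all }\tau,
\end{equation}
where $c$ is complex conjugation.

Let $x_f\in\A_f\otimes F$ denote the finite part of an id\`ele $x$. The formula
\begin{equation}\label{hat}
\widehat\chi(x):=\chi(x)\prod_\tau\tau(x_f)^{-p_\chi(\tau)}\in R^\times
\end{equation}
defines a character of $C_F:=\A_F^\times/F^\times$. Normalize the Artin map so that uniformizers go to Frobenius elements. For each $\iota\in I$ there is a continuous character $\chi_\iota:\Gal_F\to\El^\times$ with $\chi_\iota\circ\Art_F=\iota\circ\widehat\chi$. If $\chi(v)$ is defined and $v\nmid\ell$, then $\chi_\iota$ is unramified at $v$ and $\chi_\iota(\Frob_v)=\iota\chi(v)$.

\subsection{Local algebraicity}\label{s:localg}
For a continuous character $\psi:\Gal_F\to\El^\times$, there are unique $p(\tau)\in\El$ such that
$$\log\psi(\Art_F x)=-\sum_\tau p(\tau)\log\iota\tau(x)$$
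for $x$ near $1$ in $(\Q_\ell\otimes F)^\times$. One calls $\psi$ \emph{locally algebraic} if all $p(\tau)$ are integers. This can be tested over any finite extension of $F$, because restriction replaces $p$ by $\tau'\mapsto p(\tau'|_F)$. The map $\chi\mapsto\chi_\iota$ is an isomorphism from the group of algebraic Hecke characters onto the group of locally algebraic characters \cite[Chap.~III, \S2.3]{Se98}.

\begin{thm}[Serre--Waldschmidt; \cite{Wa81}, \cite{He82}]\label{SW}
Let $\psi:\Gal_F\to\El^\times$ be a continuous character that is unramified almost everywhere.
\begin{enumerate}[(i)]
\item If almost all $\psi(\Frob_v)$ are algebraic over $\Q$, then $\psi^N$ is locally algebraic for some $N\geq1$.
\item If almost all $\psi(\Frob_v)$ lie in one finite extension of $\Q$, then $\psi$ is locally algebraic.
\end{enumerate}
\end{thm}

Both statements are recalled in this form in \cite[\S2.4]{BH25}.

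\section{Characters of algebraic monodromy groups}

\subsection{A criterion on Frobenius values}
For $P=\prod_{i=1}^n(T-\xi_i)$ with all $\xi_i\neq0$, and for $d\geq1$, put
$$P^{[d]}(T):=\prod_{e\in\Z^n,\ |e_i|\leq d}\bigl(T-\xi_1^{e_1}\cdots\xi_n^{e_n}\bigr).$$
Its coefficients are symmetric Laurent polynomials over $\Z$ in the $\xi_i$. Hence $P_v^{[d]}\in E[T]$. Likewise, if $P_x$ is the characteristic polynomial of $x\in\GL_n$, the coefficients of $P_x^{[d]}$ are regular functions of $x$.

We say that an $\El$-representation of $\Gal_K$ \emph{factors through $\bG_\lambda$} if it equals $u\circ\rho_\lambda$ for an algebraic representation $u$ of $\bG_\lambda\times\El$. By density, $u$ is then unique.

\begin{lem}\label{criterion}
Let $\psi$ be a continuous $\El$-representation of $\Gal_K$ that is unramified almost everywhere. Suppose that $\psi$ is one-dimensional or has finite image. Then $\psi$ factors through $\bG_\lambda$ if and only if, for some $d$,
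\begin{equation}\label{root}
P_v^{[d]}(\psi(\Frob_v))=0\qquad\text{for almost all }v.
\end{equation}
\end{lem}

\begin{proof}
Suppose $\psi=u\circ\rho_\lambda$. The representation $V=\El^{\,n}$ of $\bG_\lambda\times\El$ is faithful, so $u$ occurs in a finite sum of spaces $V^{\otimes a}\otimes(V^\vee)^{\otimes b}$ \cite[I, Proposition 3.1(a)]{DMOS82}. If $d$ bounds all these $a$ and $b$, every eigenvalue of $\psi(\Frob_v)$ is a root of $P_v^{[d]}$. Since $\psi(\Frob_v)$ is diagonalizable, \eqref{root} follows.

Conversely, assume \eqref{root}, and let $\bH$ be the Zariski closure over $\El$ of the image of $(\rho_\lambda,\psi)$. By Chebotarev's theorem, $P_x^{[d]}(z)=0$ for all $(x,z)\in\bH$. For $x=1$ this says that $z$ is unipotent. But $z$ is a scalar or has finite order, so $z=1$. Thus the surjection $\bH\to\bG_\lambda\times\El$ is bijective, and hence an isomorphism because the characteristic is zero. Its inverse, followed by the second projection, is the required $u$.
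\end{proof}

\begin{cor}[Serre]\label{pi0}
The kernel of $\Gal_K\to\bG_\lambda/\bG_\lambda^\circ$ does not depend on $\lambda$.
\end{cor}

\begin{proof}
Let $\psi$ be the regular representation of this finite quotient of $\Gal_K$, written with permutation matrices. It satisfies \eqref{root}, which is an identity of matrices over $E$. So $\psi$ factors through $\bG_\mu$ for every $\mu\in\Pi_E$. Having finite image, it factors through $\bG_\mu/\bG_\mu^\circ$. The kernel at $\mu$ is therefore contained in the kernel at $\lambda$, and we conclude by symmetry.
\end{proof}

\subsection{The character group}

\begin{defi}
Let $X_K$ be the set of algebraic Hecke characters $\chi$ of $K$ for which there is a $d$ with $P_v^{[d]}(\chi(v))=0$ for almost all $v$.
\end{defi}

This set is stable under $\Gal_E$, because $P_v^{[d]}\in E[T]$.

\begin{prop}\label{chars}
For every $\iota\in I$, the map $\chi\mapsto\chi_\iota$ identifies $X_K$ with the character group of $\bG_\lambda\times\El$.
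\end{prop}

\begin{proof}
By Lemma \ref{criterion}, an algebraic Hecke character $\chi$ lies in $X_K$ if and only if $\chi_\iota$ factors through $\bG_\lambda$. It remains to prove that every character $\psi$ that factors through $\bG_\lambda$ is locally algebraic.

Choose $d$ as in \eqref{root}. Almost all $\psi(\Frob_v)$ are algebraic, so Theorem \ref{SW}(i) gives $\psi^N=\eta_\iota$ for some $N$ and some algebraic Hecke character $\eta$. Let $E'\subset\El$ be the finite extension of $E$ generated by the values of $\iota\eta$. As $g\to1$ in $\Gal_K$, all roots of $P^{[d]}_{\rho_\lambda(g)}$ tend to $1$. Hence there is a finite extension $K'/K$ such that, for $g\in\Gal_{K'}$, no quotient of two of these roots is a nontrivial $N$th root of unity.

For almost all places of $K'$, the Frobenius element $g$ acts as a power of some $\Frob_v$ that satisfies \eqref{root}. The polynomials
$$P^{[d]}_{\rho_\lambda(g)}(T)\qquad\text{and}\qquad T^N-\eta_\iota(g)$$
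then lie in $E'[T]$ and vanish at $\psi(g)$. By the choice of $K'$ they have no other common root, so $\psi(g)\in E'$. By Theorem \ref{SW}(ii), $\psi|_{\Gal_{K'}}$ is locally algebraic, and hence so is $\psi$.
\end{proof}

In particular, $X_K$ is a finitely generated abelian group with a continuous action of $\Gal_E$. Let $\bD_K$ be the $E$-group of multiplicative type with character group $X_K$. Thus $\bD_K(A)=\Hom(X_K,A^\times)$ for every $\Qbar$-algebra $A$. By finite generation there is a finite set $S_K\supset S$ outside which $\chi(v)$ is defined for all $\chi\in X_K$. For $v\notin S_K$, the homomorphism $\chi\mapsto\chi(v)$ commutes with $\Gal_E$, so it is a point $t_v\in\bD_K(E)$.

\begin{cor}\label{abelian}
For each $\lambda$ there is an $E_\lambda$-isomorphism $\bG_\lambda^{\ab}\simeq\bD_K\times E_\lambda$ with the following properties.
\begin{enumerate}[(i)]
\item It sends $\rho_\lambda^{\ab}(\Frob_v)$ to $t_v$ for all $v\notin S_K$ prime to $\ell$.
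\item If $\El$ is made a $\Qbar$-algebra by any $\iota$, it sends $\rho_\lambda^{\ab}(g)$ to the point $\chi\mapsto\chi_\iota(g)$.
\end{enumerate}
\end{cor}

\begin{proof}
The group $\bG_\lambda^{\ab}$ is commutative and reductive, hence of multiplicative type. For a given $\iota$, Proposition \ref{chars} therefore yields an isomorphism over $\El$ that satisfies (ii), and so also (i). The Frobenius elements are Zariski dense. Hence (i) shows that the isomorphism is independent of $\iota$ and, by (D), defined over $E_\lambda$.
\end{proof}

\section{Proof of Theorem \ref{main}(i),(ii)}

\subsection{The abelian quotient}
Choose a faithful $E$-representation $r:\bD_K\to\GL_{m,E}$. By Corollary \ref{abelian}, $r_\lambda:=r\times E_\lambda$ is a faithful representation of $\bG_\lambda^{\ab}$. For $v\notin S_K$ prime to $\ell$, the representation $r_\lambda\circ\rho_\lambda^{\ab}$ is unramified at $v$ and sends $\Frob_v$ to $r(t_v)\in\GL_m(E)$. It is abelian, and it is semisimple because its image is dense in a reductive group. This proves (ii).

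\subsection{The potentially abelian quotient}
Let $\Gal_L$ be the common kernel in Corollary \ref{pi0}, and put $\Gamma:=\Gal(L/K)$. The restriction of \eqref{cs} to $\Gal_L$ is a semisimple $E$-rational compatible system with monodromy groups $\bG_\lambda^\circ$. Apply section 3 to it, and write $X:=X_L$ and $\bT:=\bD_L$. Corollary \ref{abelian} identifies $\bT\times E_\lambda$ with $\bG_\lambda^\circ/[\bG_\lambda^\circ,\bG_\lambda^\circ]$. So $\bT$ is a torus, and we have exact sequences
\begin{equation}\label{ext}
1\to\bT\times E_\lambda\to\bG_\lambda^{\pab}\to\Gamma\to1.
\end{equation}

Choose a faithful $E$-representation $r'$ of $\bT$ of positive dimension. Let $f_\lambda$ be the representation of $\bG_\lambda^{\pab}$ induced from $r'\times E_\lambda$. It has dimension $k=[L:K]\dim r'$. It is faithful, since elements outside $\bT$ permute its blocks nontrivially and $\bT$ acts faithfully on each block. Coset representatives for \eqref{ext} can be taken in $\rho_\lambda^{\pab}(\Gal_K)\subset\bG_\lambda^{\pab}(E_\lambda)$, so over $E_\lambda$ we have
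$$f_\lambda\circ\rho_\lambda^{\pab}\simeq\Ind_{\Gal_L}^{\Gal_K}\bigl(r'\circ\rho_\lambda^{\pab}|_{\Gal_L}\bigr).$$
This representation is abelian on $\Gal_L$, and it is semisimple as before. Suppose that $v\nmid\ell$ is unramified in $L$ and lies below no place of $S_L$. Then the representation is unramified at $v$, with Frobenius polynomial
$$\prod_{w|v}\det\bigl(T^{[L_w:K_v]}-r'(t_w)\bigr)\in E[T].$$
This does not depend on $\lambda$, which proves (i).\qed

\section{Proof of Theorem \ref{main}(iii)}
By Corollary \ref{abelian} we may take $\bG^{\ab}:=\bD_K$. It remains to show that the extensions \eqref{ext} come from one extension of $\Gamma$ by $\bT$ over $E$.

\subsection{The Weil group}
Class field theory provides the Weil group $W$ of $\Q$, with a surjection $W\to\Gal_\Q$ \cite[\S1]{Ta79}. Through this map, $W$ acts wherever $\Gal_\Q$ does. Let $W_F$ be the preimage of $\Gal_F$. There are surjective homomorphisms $\rec_F:W_F\to C_F$, inducing $W_F^{\ab}\simeq C_F$, with the following properties.
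\begin{enumerate}
\item[(W1)] $\Art_F\circ\rec_F$ is the natural map $W_F\to\Gal_F^{\ab}$.
\item[(W2)] $\rec_{gF}(ghg^{-1})=g(\rec_F h)$ for $g\in W$ and $h\in W_F$.
\item[(W3)] For $F\subset F'$, the transfer $W_F^{\ab}\to W_{F'}^{\ab}$ corresponds to the inclusion $C_F\to C_{F'}$.
\end{enumerate}

For $g\in W_K$ and $\chi\in X$, define $\chi^g(x):=\chi(gx)$. Then $(\chi^g)_\iota(h)=\chi_\iota(ghg^{-1})$. As $\rho_\lambda(g)$ normalizes $\bG_\lambda^\circ$, Proposition \ref{chars} shows that $\chi^g\in X$. This action commutes with $\Gal_E$, so $({}^gy)(\chi):=y(\chi^g)$ defines an action of $\Gamma$ on $\bT$ over $E$. In \eqref{ext} it is conjugation by $\rho_\lambda^{\pab}(g)$, because the two agree on the dense image of $\Gal_L$.

Define $t:W_L\to\bT(R)=\Hom(X,R^\times)$ by $t(h)(\chi):=\widehat\chi(\rec_Lh)$. By (W1) and Corollary \ref{abelian}(ii),
\begin{equation}\label{t}
\iota(t(h))=\rho_\lambda^{\pab}(h)\qquad(h\in W_L,\ \iota\in I).
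\end{equation}
Since $X$ is free, we have
$$Q:=\bT(R)/\bT(\Qbar)=\Hom(X,R^\times/\Qbar^\times).$$
Both $\Gamma$ and $\Gal_E$ act on $Q$. The elements fixed by $\Gal_E$ are the $\Gal_E$-equivariant homomorphisms.

\subsection{A cocycle}

\begin{lem}\label{cocycle}
There is a map $b:W_K\to Q$ such that
\begin{enumerate}[(i)]
\item $b(gh)=b(g)\cdot{}^gb(h)$ for all $g,h\in W_K$;
\item $b(g)$ is the class of $t(g)$ if $g\in W_L$;
\item every $b(g)$ is fixed by $\Gal_E$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a totally imaginary number field $M\supset L$ that is Galois over $\Q$, and put $\Delta:=\Gal(M/\Q)$. For $\chi\in X$, regard $p_\chi$ as a function on $\Delta$ through restriction to $L$. For $g\in W_K$ and $\alpha\in\Gal_\Q$, the definitions give
\begin{equation}\label{types}
p_{\chi^g}(\tau g)=p_\chi(\tau)=p_{\alpha\chi}(\alpha\tau).
\end{equation}
Let $a:W_M\to R^\times/\Qbar^\times$ send $h$ to the class of the finite part of $\rec_M h$. By (W2), $a(ghg^{-1})=g(a(h))$ for $g\in W$. For a set-theoretic section $s:\Delta\to W$, put
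\begin{align*}
a_s(\tau,g)&:=a\bigl(s(\tau)\,g\,s(\tau g)^{-1}\bigr)&&(\tau\in\Delta,\ g\in W),\\
b_s(g)(\chi)&:=\prod_{\tau\in\Delta}a_s(\tau,g)^{-p_\chi(\tau)}&&(g\in W_K,\ \chi\in X).
\end{align*}
If $s'$ is another section and $u(\tau):=a(s'(\tau)s(\tau)^{-1})$, then
\begin{equation}\label{change}
\frac{a_{s'}(\tau,g)}{a_s(\tau,g)}=\frac{u(\tau)}{u(\tau g)},\qquad
\frac{b_{s'}(g)(\chi)}{b_s(g)(\chi)}=\prod_{\tau\in\Delta}u(\tau)^{q(\tau)},
\end{equation}
where $q:=p_{\chi^g}-p_\chi$. We show that $b_s$ satisfies (i) and (ii) for every $s$, and (iii) for a suitable $s$.

(i). This follows from \eqref{types} and the identity $a_s(\tau,gh)=a_s(\tau,g)\,a_s(\tau g,h)$.

(ii). For $g\in W_L$ we have $q=0$, so $b_s(g)$ may be computed with any section. Take $s(\sigma\gamma)=\tilde\sigma\tilde\gamma$, where $\sigma$ runs over representatives of $\Delta/\Gal(M/L)$, $\gamma$ runs over $\Gal(M/L)$, and tildes denote fixed lifts to $W$. The product $\prod_\gamma\tilde\gamma\,g\,(\widetilde{\gamma g})^{-1}$ is the transfer of $g$ to $W_M^{\ab}$. Let $x\in\A_L^\times$ represent $\rec_L g$. Then (W2) and (W3) give $\prod_\gamma a_s(\sigma\gamma,g)=\sigma(x_f)$. Hence $b_s(g)(\chi)=\prod_\sigma\sigma(x_f)^{-p_\chi(\sigma)}$, which is $\widehat\chi(x)$ modulo $\Qbar^\times$ by \eqref{hat}.

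(iii). We first find a lift $j\in W$ of $c\in\Delta$ with $a(j^2)=1$. Put $M^+:=M\cap\mathbb R$. Let $x$ be the id\`ele of $M^+$ that is $-1$ at the place $M^+\subset\mathbb R$ and $1$ elsewhere. Choose $j\in W_{M^+}$ with $\rec_{M^+}j=x$. It lifts $c$ by (W1). Its transfer to $W_M^{\ab}$ is $j^2$, so $a(j^2)=x_f=1$ by (W3).

Call $s$ \emph{symmetric} if $a_s(\tau,j)=1$ for all $\tau$. To obtain such a section, choose $s(\tau)$ for one member $\tau$ of each pair $\{\tau,\tau c\}$ and put $s(\tau c):=s(\tau)j$. Then $a_s(\tau,j)=1$ and $a_s(\tau c,j)=a(s(\tau)j^2s(\tau)^{-1})=1$.

All symmetric sections give the same map $b_s$. Indeed, choose $\alpha\in\Gal_\Q$ lifting $\tau^{-1}$. By \eqref{types} and \eqref{purity},
$$p_\chi(\tau)+p_\chi(\tau c)=p_{\alpha\chi}(1)+p_{\alpha\chi}(c)=2\cdot(\text{mean value of }p_\chi).$$
Since $p_\chi$ and $p_{\chi^g}$ have the same mean value, we get $q(\tau c)=-q(\tau)$. If $s$ and $s'$ are both symmetric, the first formula in \eqref{change}, applied to $j$, gives $u(\tau c)=u(\tau)$. So the factors in the second formula cancel in pairs.

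Now let $s$ be symmetric, and put $b:=b_s$. Lift a given element of $\Gal_E$ to $\alpha\in W$, and define $s'(\alpha\tau):=\alpha s(\tau)$. Then $a_{s'}(\alpha\tau,g)=\alpha(a_s(\tau,g))$ for all $g\in W$. In particular, $s'$ is symmetric. With \eqref{types} we obtain
$$b(g)(\alpha\chi)=b_{s'}(g)(\alpha\chi)=\alpha\bigl(b(g)(\chi)\bigr)$$
for $g\in W_K$ and $\chi\in X$. This is (iii).
\end{proof}

\subsection{Completion of the proof}
Let $\mathcal G\subset\prod_{\iota\in I}\bG_\lambda^{\pab}(\El)$ be the set of elements
$$z(y,g):=\bigl(\iota(y)\,\rho_\lambda^{\pab}(g)\bigr)_{\iota\in I},\qquad\text{where }g\in W_K\text{ and }y\in\bT(R)\text{ lifts }b(g)^{-1}.$$
We show that $\mathcal G$ is the group of $\Qbar$-points of the desired model.

\emph{The group.} By Lemma \ref{cocycle}(i), these pairs $(y,g)$ form a subgroup of $\bT(R)\rtimes W_K$. Since $z(y,g)z(y',g')=z(y\cdot{}^gy',gg')$, the set $\mathcal G$ is a group. It maps onto $\Gamma$. If $g\in W_L$, then $z(y,g)=(\iota(y\,t(g)))_\iota$ by \eqref{t}, and $y\,t(g)$ runs through $\bT(\Qbar)$ by Lemma \ref{cocycle}(ii). So there is an exact sequence
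$$1\to\bT(\Qbar)\to\mathcal G\to\Gamma\to1,$$
which induces the given action of $\Gamma$ on $\bT$. As this action is algebraic, $\mathcal G$ is the group of points of an affine $\Qbar$-group with identity component $\bT\times\Qbar$.

\emph{The $E$-structure.} Let $\alpha\in\Gal_E$ act on the product by $(\alpha z)_\iota:=z_{\iota\alpha}$. This is an action by group automorphisms, and $\alpha z(y,g)=z(\alpha y,g)$. It preserves $\mathcal G$ by Lemma \ref{cocycle}(iii). It is the usual action on $\bT(\Qbar)$ and is trivial on $\Gamma$. Stabilizers in $\mathcal G$ are open, because each $y$ is defined over $\A_f\otimes E'$ for some number field $E'$. By Galois descent, each fibre of $\mathcal G\to\Gamma$ is the set of $\Qbar$-points of a $\bT$-torsor over $E$, and the group law is defined over $E$. We obtain an $E$-group $\bG^{\pab}$ with $\bG^{\pab}(\Qbar)=\mathcal G$. It is reductive, since its identity component is $\bT$.

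\emph{The comparison at $\lambda$.} Fix $\iota:\Qbar\to\El$, and use it to view $\mathcal G$ as a Zariski dense subgroup of $\bG^{\pab}(\El)$. The homomorphism $z\mapsto z_\iota$ is the map $\iota$ on $\bT(\Qbar)$ and induces the identity on $\Gamma$. By \eqref{ext} it extends, one component at a time, to an isomorphism
$$\bG^{\pab}\times\El\xrightarrow{\ \sim\ }\bG_\lambda^{\pab}\times\El.$$
Let $\delta\in\Gal(\El/E_\lambda)$, and write $\delta\iota=\iota\alpha$ with $\alpha\in\Gal_E$. Then $\delta$ acts on $\mathcal G\subset\bG^{\pab}(\El)$ as $\alpha$. Since $\rho_\lambda^{\pab}(g)$ is $E_\lambda$-rational, every $z=z(y,g)$ satisfies
$$\delta(z_\iota)=(\delta\iota)(y)\,\rho_\lambda^{\pab}(g)=z_{\iota\alpha}=(\alpha z)_\iota.$$
By (D), the isomorphism is defined over $E_\lambda$. Thus $\bG^{\pab}\times E_\lambda\simeq\bG_\lambda^{\pab}$ for every $\lambda\in\Pi_E$, and Theorem \ref{main} is proved.\qed

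\end{document}
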